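\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ha}{\mathcal{H}}

\title{The $L_{p}$ Minkowski problem on great subspheres for $0<p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<p<1$, we determine the supports for which the $L_{p}$ Minkowski problem is always solvable and those for which it is never solvable. For measures on a great subsphere, the only case left open by earlier work, we give a sufficient condition and a necessary condition in terms of one linear invariant, and we solve the problem exactly when there are three atoms.
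\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^{n}$, $n\geq2$. By a \emph{convex body} we mean a compact convex set with interior points. The \emph{surface area measure} of a convex body $K$ assigns to a Borel set $\omega\subset S^{n-1}$ the number $S_{K}(\omega)=\Ha^{n-1}(\nu_{K}^{-1}(\omega))$, where $\nu_{K}$ is the Gauss map and $\Ha^{n-1}$ is Hausdorff measure. If $p<1$ and $K$ contains the origin $o$, possibly on its boundary, then Lutwak's \emph{$L_{p}$ surface area measure} \cite{LUT} is
$$
dS_{p}(K,\cdot)=h_{K}^{1-p}\,dS_{K},
$$
where $h_{K}$ is the support function of $K$.

\medskip\noindent
\textbf{$L_{p}$ Minkowski problem:} Which measures $\mu$ on $S^{n-1}$ have the form $S_{p}(K,\cdot)$ for a convex body $K\subset\R^{n}$ containing the origin?
\medskip

We call such measures \emph{solvable}. All given measures are non-zero finite Borel measures, and a measure is \emph{discrete} if its support is finite. For $p>1$ the problem is treated in \cite{LUT,CW,HLYZ}. For results with $p=0$ and $p<0$, see \cite{BLYZ,BBCY,SH} and the references there. From now on, $0<p<1$.

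In this range, Zhu \cite{ZHU} proved that a discrete measure comes from a polytope with the origin in its interior exactly when it is not concentrated on a closed hemisphere. Chen, Li and Zhu \cite{CLZ} proved that every measure whose support spans $\R^{n}$ is solvable. Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY} added the measures whose support lies in a closed hemisphere of its own linear span. Writing $\pos$ for the positive hull, we may summarize:
\begin{equation}\label{known}
\text{if $\pos(\supp\mu)$ is not a proper linear subspace of $\R^{n}$, then $\mu$ is solvable.}
\end{equation}
A measure whose support is an antipodal pair is not solvable, and in the plane this is the only exception \cite{BT,CLZ}. It was conjectured in \cite{BBCY} that it is the only exception in every dimension. Saroglou \cite{SAR} disproved this by showing that the uniform measure on a great subsphere is not solvable. He suggested that the conjecture should still hold for discrete measures.

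This paper concerns the measures not covered by \eqref{known}. We first determine exactly what can be decided from the support.

\begin{theorem}\label{T1}
Let $0<p<1$, and let $\Omega\subset S^{n-1}$ be closed and non-empty.
\begin{enumerate}
\item[(i)] Every measure with support $\Omega$ is solvable if and only if $\pos\Omega$ is not a proper linear subspace of $\R^{n}$.
\item[(ii)] Some measure with support $\Omega$ is solvable if and only if $\Omega$ is not an antipodal pair.
\end{enumerate}
\end{theorem}

The new parts are the necessity in (i) and the sufficiency in (ii). By (i), Saroglou's suggestion fails for all $n\geq3$ and $0<p<1$: every finite set that positively spans a proper subspace carries a measure that is not solvable.

On the remaining supports, the answer therefore depends on the masses. Let $L$ be the linear span of $\supp\mu$, and write $t_{\pm}=\max\{\pm t,0\}$. Let $\rho_{p}(\mu)$ be the least $\rho\geq0$ such that
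$$
\int(u\cdot v)_{-}^{p}\,d\mu(u)\leq\rho\int(u\cdot v)_{+}^{p}\,d\mu(u)\quad\text{for some unit vector }v\in L.
$$
Then $0\leq\rho_{p}(\mu)\leq1$. For $L\neq\R^{n}$, statement \eqref{known} covers precisely the case $\rho_{p}(\mu)=0$.

\begin{theorem}\label{T2}
Let $0<p<1$. There are positive constants $c(n,p,N)$ and $c(n,p)$ such that the following holds for each measure $\mu$ whose support spans a subspace $L$ of dimension $k$, $2\leq k\leq n-1$.
\begin{enumerate}
\item[(i)] If $\supp\mu$ has at most $N$ points and $\rho_{p}(\mu)\leq c(n,p,N)$, then $\mu$ is the $L_{p}$ surface area measure of a polytope.
\item[(ii)] If $n\leq2k-2$ and $\rho_{p}(\mu)\leq c(n,p)$, then $\mu$ is solvable.
\item[(iii)] If $n\geq2k-1$ and $\mu\geq\varepsilon\Ha^{k-1}$ on $S^{n-1}\cap L$ for some $\varepsilon>0$, then $\mu$ is not solvable.
\item[(iv)] If $\mu$ is solvable, then
$$
\rho_{p}(\mu)\leq\frac{k-1}{(n-1)^{p}(n-k+1)^{1-p}}.
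$$
\end{enumerate}
\end{theorem}

The measures in (iii) can have arbitrarily small $\rho_{p}$, so the range of dimensions in (ii) is optimal. By (iv), a measure on $S^{k-1}$ that is not concentrated on a closed hemisphere is solvable in only finitely many dimensions $n$. Also by (iv), no even measure on $S^{n-1}\cap L$ is solvable when $n\geq2k-2$.

The first case beyond antipodal pairs is that of three atoms, and here we find the exact condition.

\begin{theorem}\label{T3}
Let $n\geq3$, $0<p<1$ and $q=1/(1-p)$. Suppose that the distinct unit vectors $u_{1},u_{2},u_{3}$ satisfy $\sum\lambda_{i}u_{i}=o$ with $\lambda_{i}>0$. For $\alpha_{i}>0$, put $\beta_{i}=(\alpha_{i}\lambda_{i}^{-p})^{q}$. Then $\sum\alpha_{i}\delta_{u_{i}}$ is solvable if and only if, after a permutation of the indices, there are $s,t>0$ with
\begin{equation}\label{three}
\beta_{1}\geq\Big(\sum_{l=0}^{n-2}s^{l}t^{n-2-l}\Big)^{q}\left[\beta_{2}\,t\Big(\frac{1+s}{s^{n-1}}\Big)^{q}+\beta_{3}\,s\Big(\frac{1+t}{t^{n-1}}\Big)^{q}\right].
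\end{equation}
In that case there is a solution that is a polytope. In particular, if $u_{1}+u_{2}+u_{3}=o$ and $\tau\geq1$, then $\tau\delta_{u_{1}}+\delta_{u_{2}}+\delta_{u_{3}}$ is solvable if and only if
$$
\tau\geq\tau_{*}=\frac{2^{1-p}(n-1)}{p^{p}(1-p)^{1-p}}.
$$
\end{theorem}

This example shows that, for $k=2$, the bound in Theorem \ref{T2}(iv) is optimal up to a factor of $4$ for all $n$ and $p$. We do not obtain an exact condition on the masses for a general support. The constants in Theorem \ref{T2} come from a compactness argument and are not explicit.

Section 2 fixes notation and reduces the problem to a weighted problem in $L$. Section 3 treats an extremal problem, which is used in Section 4 to prove the existence parts of Theorem \ref{T2}. The other two parts are proved in Section 5. Sections 6 and 7 contain the proofs of Theorems \ref{T1} and \ref{T3}.

\section{Preliminaries}

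Our general reference for convex bodies is \cite{SCH}. We write $V$ for $n$-dimensional volume. For a convex body $K$ containing $o$,
\begin{equation}\label{basic}
\int h_{K}^{p}\,dS_{p}(K,\cdot)=\int h_{K}\,dS_{K}=nV(K),\qquad
K=\bigcap_{u\in\supp S_{K}}\{x:x\cdot u\leq h_{K}(u)\}.
\end{equation}

Throughout, $L$ is a subspace of dimension $k$, $1\leq k\leq n-1$, and
$$
m=n-k,\qquad \Sp=S^{n-1}\cap L,\qquad B(u,r)=\{w\in\Sp:|w-u|\leq r\}.
$$
Interiors and boundaries of convex bodies in $L$ are taken relative to $L$. For $e\in L$ we put $e^{\perp}=\{x\in L:x\cdot e=0\}$. The letters $c,C$ denote positive constants that may change from line to line.

Let $M$ be the orthogonal projection of $K$ onto $L$, and put
$$
g(x)=\Ha^{m}\big(K\cap(x+L^{\perp})\big)^{1/m},\qquad x\in M.
$$
The function $g$ is upper semicontinuous and positive on $\Int M$. It is concave by the Brunn--Minkowski inequality. Fubini's theorem on the cylinder $\partial M+L^{\perp}$ gives
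\begin{equation}\label{cyl}
S_{K}(\omega)=\int_{\nu_{M}^{-1}(\omega)}g^{m}\,d\Ha^{k-1}\qquad\text{for Borel }\omega\subset\Sp.
\end{equation}

For $A\in GL(L)$ and a measure $\mu$ on $\Sp$, define the measure $A\mu$ on $\Sp$ by requiring that $\int f\,d(A\mu)=\int f(Au)\,d\mu(u)$ for all continuous $f$ on $L$ that are positively homogeneous of degree $p$. Extend $A$ by the identity on $L^{\perp}$. The transformation rule for $S_{K}$, applied to $fh_{K}^{1-p}$, shows that if $\mu=S_{p}(K,\cdot)$, then $A\mu$ is the $L_{p}$ surface area measure of a dilate of $A^{-t}K$. Thus the map $\mu\mapsto A\mu$ preserves solvability and solvability by a polytope. It also preserves $\rho_{p}$.

The next lemma rests on the representation of $K$ as the intersection of a cone and a cylinder, which is taken from Saroglou \cite{SAR}.

\begin{lemma}\label{structure}
Suppose that $\mu=S_{p}(K,\cdot)$ is concentrated on $\Sp$, and let
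$$
W=\{x\in L:x\cdot u\leq h_{K}(u)\text{ for all }u\in\supp\mu\}.
$$
Then $M=W\cap\pos M$, and $g(\lambda x)=\lambda g(x)$ for $x\in M$ and $0<\lambda\leq1$. Moreover, there is an $e\in L\setminus\{o\}$ with $g(x)\leq x\cdot e$ on $M$.
\end{lemma}
\begin{proof}
If $u\in\supp S_{K}$ and $h_{K}(u)>0$, then $u\in\supp\mu$. By \eqref{basic}, $K=Z\cap(W+L^{\perp})$ for a closed convex cone $Z$. Hence $M$ is the intersection of $W$ with the projection of $Z$, and the fibres of $K$ over $M$ are fibres of $Z$. This gives the first two statements.

Let $e$ be a supergradient of $g$ at a point $x_{0}\in\Int M$. Homogeneity gives $x_{0}\cdot e=g(x_{0})>0$. Therefore $g(x)\leq g(x_{0})+(x-x_{0})\cdot e=x\cdot e$.
\end{proof}

The solutions that we construct have linear $g$. For $e\in L\setminus\{o\}$ and a convex body $M$ of $L$ contained in $\{x\cdot e\geq0\}$, put
$$
V_{e}(M)=\int_{M}(x\cdot e)^{m}dx,\qquad S_{e}(M,\omega)=\int_{\nu_{M}^{-1}(\omega)}(x\cdot e)^{m}\,d\Ha^{k-1}(x).
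$$
Minkowski problems with homogeneous weights were studied, for even data, by Livshyts \cite{LIV}. We need Aleksandrov's variational formula for measures with continuous density \cite{KL}, applied to the density $(x\cdot e)_{+}^{m}$. It states that if $f\in C(\Sp)$ and
$$
W_{t}=\{x\in L:x\cdot e\geq0,\ x\cdot u\leq h_{M}(u)+tf(u)\text{ for all }u\in\Sp\},
$$
then
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}V_{e}(W_{t})=\int f\,dS_{e}(M,\cdot).
\end{equation}
Here $W_{t}\to M$ in the Hausdorff metric as $t\to0$.

\begin{lemma}\label{wedge}
Let $M$ be a convex body of $L$ with $o\in M\subset\{x\cdot e\geq0\}$, and let $\lambda>0$. Then $\lambda h_{M}^{1-p}S_{e}(M,\cdot)$ is solvable. If $S_{e}(M,\cdot)$ is discrete, there is a solution that is a polytope.
\end{lemma}
\begin{proof}
Take a cube $Q\subset L^{\perp}$ of volume $\lambda$, and let
$$
K=\{x+y:x\in M,\ y\in(x\cdot e)Q\}.
$$
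This is the intersection of $M+L^{\perp}$ with a polyhedral cone. At boundary points of $K$ lying over $\Int M$, all support hyperplanes pass through $o$, so these points do not contribute to $S_{p}(K,\cdot)$. The first statement now follows from \eqref{cyl}.

The measure $S_{M}$ is concentrated on $\supp S_{e}(M,\cdot)\cup\{-e/|e|\}$. If this set is finite, then $M$ and $K$ are polytopes.
\end{proof}

\section{An extremal problem for measures on a hemisphere}

In this section $k\geq2$. We fix a unit vector $v\in L$ and a measure $\mu_{0}$ on $\Sp$ whose support spans $L$ and lies in $\{u\cdot v\geq0\}$.

Call a pair $(M,e)$ \emph{admissible} if $e\in L$, $e\cdot v=1$, and $M$ is a convex body of $L$ contained in $\{x\cdot e\geq0\}$. For such a pair put
$$
\pi_{e}x=x-(x\cdot e)v,\qquad P_{M}=M-[0,\infty)v,\qquad \widehat{M}=P_{M}\cap\{x\cdot e\geq0\}=\conv(M\cup\pi_{e}M),
$$
and
$$
\Phi_{M}(\xi)=\int(h_{M}(u)-\xi\cdot u)^{p}\,d\mu_{0}(u),\qquad\xi\in P_{M}.
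$$
The function $\Phi_{M}$ is continuous, non-negative, and non-increasing in the direction $v$. It is strictly concave because $\supp\mu_{0}$ spans $L$. Hence its maximum over $\widehat{M}$ is attained at a single point $\xi(M,e)$, which lies in $\pi_{e}M$. Denote this maximum by $\Psi(M,e)>0$. Since $\widehat{M}$ depends continuously on $(M,e)$, so do $\Psi(M,e)$ and $\xi(M,e)$.

We consider the problem
\begin{equation}\label{ext}
\inf\{\Psi(M,e):(M,e)\text{ is admissible and }V_{e}(M)=1\}.
\end{equation}
This is a weighted form of the min-max problem of Zhu \cite{ZHU}; see also Chou and Wang \cite{CW}. The new feature is that the weight also varies. This will keep $\xi(M,e)$ away from the relative boundary of the base $M\cap e^{\perp}$.

\begin{lemma}\label{exist}
The minimizers of \eqref{ext} with $\xi(M,e)=o$ form a non-empty compact set, and each of them satisfies $M=\widehat{M}$.
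\end{lemma}
\begin{proof}
We have $\Psi(\widehat{M},e)=\Psi(M,e)$, while $V_{e}(\widehat{M})>V_{e}(M)$ unless $M=\widehat{M}$. The functionals $\Psi$ and $V_{e}$ are homogeneous in $M$ of degrees $p$ and $n$, and are invariant under translations along $e^{\perp}$. So every minimizer has $M=\widehat{M}$. It remains to show that the admissible pairs with
$$
M=\widehat{M},\qquad\xi(M,e)=o,\qquad V_{e}(M)=1,\qquad\Psi(M,e)\leq C
$$
form a compact set.

For such a pair and $x,y\in M$,
$$
\int|(x-y)\cdot u|^{p}\,d\mu_{0}(u)\leq\Phi_{M}(x)+\Phi_{M}(y)\leq2C.
$$
Since $\supp\mu_{0}$ spans $L$, the diameter of $M$ is at most a constant $d$. As $M$ contains $\pi_{e}x$ together with $x$, we get $0\leq x\cdot e\leq d$ on $M$. Thus $\Ha^{k}(M)\geq d^{-m}$, and $M$ contains a ball of some fixed radius $r>0$. It follows that $2r|e|\leq d$. The Blaschke selection theorem completes the proof.
\end{proof}

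\begin{lemma}\label{interior}
If $(M,e)$ is a minimizer of \eqref{ext} with $\xi(M,e)=o$, then $M$ contains a neighborhood of $o$ in $e^{\perp}$.
\end{lemma}
\begin{proof}
Let $w\in v^{\perp}$. For small $|t|$, put $e_{t}=e+tw$ and $M_{t}=P_{M}\cap\{x\cdot e_{t}\geq0\}$. The pair $(M_{t},e_{t})$ is admissible, and $h_{M_{t}}\leq h_{M}$ on $\supp\mu_{0}$. Let $\xi_{t}$ maximize $\Phi_{M}$ on $\pi_{e_{t}}M_{t}=P_{M}\cap e_{t}^{\perp}$. Then
$$
\Psi(M_{t},e_{t})\leq\Phi_{M}(\xi_{t}),\qquad\Phi_{M}(\xi_{t})\geq\Phi_{M}(o).
$$
The points $\xi_{t}$ are bounded, and their limit points as $t\to0$ lie in $\pi_{e}M$. By uniqueness of the maximum point, $\xi_{t}\to o$. Therefore $\xi_{t}\cdot e=-t\,\xi_{t}\cdot w=o(|t|)$.

If $\xi_{t}\cdot e\geq0$, then $\xi_{t}\in\widehat{M}$ and $\Phi_{M}(\xi_{t})\leq\Phi_{M}(o)$. Otherwise, for a fixed $x_{0}\in\Int M$, choose $\theta\in(0,1)$ with $(1-\theta)\xi_{t}+\theta x_{0}\in e^{\perp}$. Then $\theta=o(|t|)$, and concavity gives $(1-\theta)\Phi_{M}(\xi_{t})\leq\Phi_{M}(o)$. In both cases, by minimality,
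$$
\Psi(M,e)\,V_{e_{t}}(M_{t})^{p/n}\leq\Psi(M_{t},e_{t})\leq\Psi(M,e)+o(|t|).
$$
Hence the derivative at $t=0$ of $V_{e_{t}}(M_{t})=\int_{P_{M}}(x\cdot e_{t})_{+}^{m}dx$ vanishes. Since $M=\widehat{M}$, this means that
$$
\int_{M}(x\cdot e)^{m-1}(x\cdot w)\,dx=0\qquad\text{for all }w\in v^{\perp}.
$$
So the centroid $z$ of $M$ with respect to the weight $(x\cdot e)^{m-1}$ is a multiple of $v$. As $z\in\Int M$, the set $\pi_{e}M\subset M$ is a neighborhood of $\pi_{e}z=o$ in $e^{\perp}$.
\end{proof}

A body close to $M$ need not have a base close to that of $M$. The following lemma gives a condition under which the base survives. For a unit vector $e\in L$, put
$$
\Gamma=\conv\big(\{y\in e^{\perp}:|y|\leq1\}\cup\{e\}\big).
$$

\begin{lemma}\label{base}
Let $|e|=1$ and $\eta>0$, and let the convex bodies $M_{j}\subset\{x\in L:x\cdot e\geq0\}$ converge to a body containing $4\eta\Gamma$. Suppose that
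$$
S_{e}(M_{j},B(-e,r))\leq C_{1}r^{m+p}\qquad\text{for all $j$ and all }r>0.
$$
Then $\eta\Gamma\subset M_{j}$ for all large $j$.
\end{lemma}
\begin{proof}
For large $j$ we have $\eta e\in M_{j}$, and the function $\psi_{j}(y)=\min\{t:y+te\in M_{j}\}$ is defined on $\{y\in e^{\perp}:|y|\leq3\eta\}$. It is convex and non-negative, and it tends to $0$ uniformly as $j\to\infty$. We must show that $\psi_{j}=0$ on $\{|y|\leq\eta\}$.

Put $r_{i}=2^{-i}$, $\delta_{i}=Ar_{i}^{p/(n-1)}$ and $\tau_{i}=r_{i}\delta_{i}$, where $A$ is a large constant. Note that $\tau_{i+1}\geq\tau_{i}/4$. We claim that, for $2\delta_{i}<R\leq3\eta$,
\begin{equation}\label{iter}
\psi_{j}\leq\tau_{i}\text{ on }\{|y|\leq R\}\quad\Longrightarrow\quad\psi_{j}\leq\tau_{i+1}\text{ on }\{|y|\leq R-2\delta_{i}\}.
\end{equation}
Suppose that the conclusion fails at $y_{0}$. By convexity, $\psi_{j}\geq\tau_{i}/4$ on one half of the ball $\{|y-y_{0}|\leq\delta_{i}\}$, and $|\nabla\psi_{j}|\leq\tau_{i}/\delta_{i}=r_{i}$ almost everywhere on this ball. So the outer normals of $M_{j}$ at the corresponding points of the graph lie in $B(-e,r_{i})$. Thus, with $c>0$ depending only on $n$ and $k$,
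$$
C_{1}r_{i}^{m+p}\geq c\,\tau_{i}^{m}\delta_{i}^{k-1}=c\,r_{i}^{m}\delta_{i}^{n-1}=cA^{n-1}r_{i}^{m+p}.
$$
This is false once $cA^{n-1}>C_{1}$, which proves \eqref{iter}.

Choose $i_{0}$ with $\sum_{i\geq i_{0}}\delta_{i}\leq\eta$. For large $j$, $\psi_{j}\leq\tau_{i_{0}}$ on $\{|y|\leq3\eta\}$. Iterating \eqref{iter} gives $\psi_{j}=0$ on $\{|y|\leq\eta\}$.
\end{proof}

\section{The $L_{p}$ Minkowski problem for measures close to a hemisphere}

All our existence results in Theorems \ref{T1} and \ref{T2} come from the next lemma.

\begin{lemma}\label{stable}
Let $k\geq2$, and let $\mu_{0}$ be a measure whose support spans $L$ and lies in a closed hemisphere of $\Sp$. There is a point $u_{0}\in\Sp\setminus\supp\mu_{0}$ with the following property. Suppose that the measures $\mu_{j}$ on $\Sp$ converge weakly to $\mu_{0}$, that $u_{j}\to u_{0}$ in $\Sp$, and that
\begin{equation}\label{growth}
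\mu_{j}(B(u_{j},r))\leq Cr^{m+1}\qquad\text{for all large $j$ and all }r>0.
\end{equation}
Then, for all large $j$, the measure $\mu_{j}$ is solvable, and it is solvable by a polytope if it is discrete.
\end{lemma}
\begin{proof}
\emph{Step 1: normalization.} We use the notation of Section 3. Let $(M_{*},e_{*})$ be a minimizer of \eqref{ext}. The shear $Tx=x+((e_{*}-v)\cdot x)v$ has determinant $1$, fixes $v$, and satisfies $T^{-t}e_{*}=v$. Problem \eqref{ext} is unchanged if $(M,e,\mu_{0})$ is replaced by $(TM,T^{-t}e,T^{-t}\mu_{0})$. Linear maps induce bi-Lipschitz maps of $\Sp$, so they preserve conditions of the form \eqref{growth}. We may therefore assume that $e_{*}=v$.

Write $e=v$ and take $u_{0}=-e$. After applying rotations that tend to the identity, we may assume that $u_{j}=-e$. Since the argument applies to every subsequence, it is enough to prove the conclusion along a subsequence.

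Let $\mathcal{M}$ be the set of bodies $M$ for which $(M,e)$ is a minimizer with $\xi(M,e)=o$. By Lemma \ref{exist}, $\mathcal{M}$ is compact, and the base $M\cap e^{\perp}=\pi_{e}M$ depends continuously on $M\in\mathcal{M}$. By Lemma \ref{interior}, there is an $\eta>0$ with $4\eta\Gamma\subset M$ for all $M\in\mathcal{M}$. Put $b=\eta h_{\Gamma}$ on $\Sp$. Since $h_{\Gamma}(u)=\max\{|\pi_{e}u|,u\cdot e\}$, we have $b(u)\geq\eta|u+e|/3$ on $\Sp$ and $b\geq\eta/\sqrt{2}$ on $\supp\mu_{0}$. By \eqref{growth}, $\mu_{j}(\{-e\})=0$, and summation over dyadic annuli gives
\begin{equation}\label{ui}
\int_{B(-e,r)}b^{p-1}d\mu_{j}\leq Cr^{m+p}.
\end{equation}

\emph{Step 2: a modified problem.} We change the function $t^{p}$ for small $t$, a device used in a different form in \cite{CW,BBCY}. For $u\neq-e$, let
$$
\varphi(u,t)=\begin{cases}t^{p},&t\geq b(u),\\ b(u)^{p}+p\,b(u)^{p-1}(t-b(u)),&t<b(u).\end{cases}
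$$
This function is concave in $t\in\R$, with derivative $p\max\{t,b(u)\}^{p-1}$. Put
$$
\Phi_{j}(Q,\xi)=\int\varphi(u,h_{Q}(u)-\xi\cdot u)\,d\mu_{j}(u),\qquad\Psi_{j}(Q)=\sup_{\xi\in e^{\perp}}\Phi_{j}(Q,\xi).
$$
By \eqref{ui} and weak convergence, the functions $\Phi_{j}$ are uniformly Lipschitz in $(Q,\xi)$ and converge pointwise to $\Phi_{0}$. So they converge uniformly on compact sets.

Let $D=\{\xi\in e^{\perp}:|\xi|\leq\eta\}$. For $0<\varepsilon\leq\eta$, let $\mathcal{N}$ be the compact set of convex bodies $Q\subset\{x\cdot e\geq0\}$ with $V_{e}(Q)=1$ whose Hausdorff distance from $\mathcal{M}$ is at most $\varepsilon$. If $Q\in\mathcal{N}$ and $\xi\in D$, then $\xi\in\pi_{e}Q$, and
$$
h_{Q}(u)-\xi\cdot u\geq4b(u)-2\eta\geq b(u)\qquad\text{on }\supp\mu_{0}.
$$
Hence $\Phi_{0}(Q,\xi)=\Phi_{Q}(\xi)$ for these $Q$ and $\xi$.

For $Q\in\mathcal{M}$, the only maximum point of $\Phi_{Q}$ on $D$ is $o$. We can therefore fix $\varepsilon$ so small that
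$$
\Phi_{j}(Q,\xi)<\Phi_{j}(Q,o)\qquad(Q\in\mathcal{N},\ \xi\in e^{\perp},\ |\xi|=\eta)
$$
holds for $j=0$. It then holds for all large $j$. By concavity, the suprema defining $\Psi(Q,e)$ and $\Psi_{j}(Q)$ are attained in $D$. In particular, $\Psi_{j}$ is continuous on $\mathcal{N}$ and converges uniformly there to $\Psi(\cdot,e)$.

Let $Q_{j}$ minimize $\Psi_{j}$ on $\mathcal{N}$, and choose $\xi_{j}\in D$ with $\Psi_{j}(Q_{j})=\Phi_{j}(Q_{j},\xi_{j})$. Along a subsequence, $(Q_{j},\xi_{j})\to(Q,\xi)$, where $(Q,e)$ is a minimizer of \eqref{ext} and $\xi=\xi(Q,e)$. Thus
$$
M_{j}=Q_{j}-\xi_{j}\longrightarrow Q-\xi\in\mathcal{M}.
$$
For large $j$, the body $M_{j}$ is within $\varepsilon/2$ of $\mathcal{M}$. Since $\Psi_{j}$ is invariant under translations along $e^{\perp}$, $M_{j}$ minimizes $\Psi_{j}$ on $\mathcal{N}$, and $\Psi_{j}(M_{j})=\Phi_{j}(M_{j},o)$.

\emph{Step 3: the first variation.} Write $h_{j}=h_{M_{j}}$ and $d\sigma_{j}=\max\{h_{j},b\}^{p-1}d\mu_{j}$. Since $o$ maximizes $\Phi_{j}(M_{j},\cdot)$ on $e^{\perp}$, we have $\int\xi\cdot u\,d\sigma_{j}(u)=0$ for $\xi\in e^{\perp}$. Differentiation under the integral is justified by \eqref{ui}. From this and the concavity of $\varphi$, we obtain
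$$
0\leq\Psi_{j}(Q)-\Psi_{j}(M_{j})\leq p\int(h_{Q}-h_{j})\,d\sigma_{j}\qquad\text{for all }Q\in\mathcal{N}.
$$
Given $f\in C(\Sp)$, form $W_{t}$ from $M_{j}$ as in \eqref{var}. For small $|t|$, the body $V_{e}(W_{t})^{-1/n}W_{t}$ belongs to $\mathcal{N}$. Hence
$$
V_{e}(W_{t})^{-1/n}\int(h_{j}+tf)\,d\sigma_{j}\geq\int h_{j}\,d\sigma_{j},
$$
with equality at $t=0$. By \eqref{var}, and since $f$ is arbitrary,
\begin{equation}\label{EL}
\sigma_{j}=\lambda_{j}S_{e}(M_{j},\cdot),\qquad\lambda_{j}=\frac{1}{n}\int h_{j}\,d\sigma_{j}.
\end{equation}

\emph{Step 4: removing the modification.} The bodies $M_{j}$ are uniformly bounded. So $\sigma_{j}(\Sp)\geq c$ and $S_{e}(M_{j},\Sp)\leq C$, and therefore $\lambda_{j}\geq c$. By \eqref{ui} and \eqref{EL}, $S_{e}(M_{j},B(-e,r))\leq Cr^{m+p}$. Lemma \ref{base} now gives $\eta\Gamma\subset M_{j}$ for large $j$. Thus $o\in M_{j}$ and $h_{j}\geq b$, and \eqref{EL} becomes
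$$
\mu_{j}=\lambda_{j}h_{j}^{1-p}S_{e}(M_{j},\cdot).
$$
By \eqref{EL}, $S_{e}(M_{j},\cdot)$ is discrete if $\mu_{j}$ is. Lemma \ref{wedge} completes the proof.
\end{proof}

The total masses of the $\mu_{j}$ are bounded, so it is enough to check \eqref{growth} for $r$ below a fixed $r_{0}>0$.

\begin{proof}[Proof of Theorem \ref{T2}(i) and (ii)]
We may fix $k$ and $L$. If one of the statements fails, there are counterexamples $\mu_{j}$ to it whose supports span $L$ and for which $\rho_{p}(\mu_{j})\to0$.

The function $f_{j}(x)=\int|x\cdot u|^{p}d\mu_{j}(u)$ on $L$ is even, subadditive, homogeneous of degree $p$, and positive for $x\neq o$. By Carath\'eodory's theorem, $f_{j}\leq k+1$ on $\conv\{f_{j}\leq1\}$. By John's theorem, after replacing $\mu_{j}$ by a linear image, we may assume that this convex hull lies between the centered balls of radii $1$ and $\sqrt{k}$. Then
$$
k^{-p/2}\leq f_{j}\leq k+1\qquad\text{on }\Sp.
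$$
The upper bound shows that the masses $\mu_{j}(\Sp)$ are bounded, so we may assume that $\mu_{j}\to\mu_{0}$ weakly. By the lower bound, $\supp\mu_{0}$ spans $L$. Since $\rho_{p}(\mu_{j})\to0$, there is a $v\in\Sp$ with $\int(u\cdot v)_{-}^{p}d\mu_{0}=0$. So Lemma \ref{stable} applies to $\mu_{0}$ and provides a point $u_{0}$.

Choose $0<r_{0}<1$ such that $B=B(u_{0},2r_{0})$ is disjoint from $\supp\mu_{0}$. Then $\varepsilon_{j}=\mu_{j}(B)\to0$. To reach a contradiction, it suffices to find $u_{j}\to u_{0}$ such that, for large $j$,
\begin{equation}\label{good}
\mu_{j}(B\cap B(u_{j},r))\leq r^{m+1}\qquad(0<r\leq r_{0}).
\end{equation}

In case (i), put $d_{j}=\varepsilon_{j}^{1/(m+1)}+1/j$. Since $k\geq2$, there are $N+1$ disjoint caps of radius $d_{j}$ whose centers tend to $u_{0}$. One of them contains no point of $\supp\mu_{j}$, and its center $u_{j}$ satisfies \eqref{good}.

In case (ii), the weak type estimate for the Hardy--Littlewood maximal function gives
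$$
\Ha^{k-1}\{u\in\Sp:\mu_{j}(B\cap B(u,r))>r^{k-1}\text{ for some }r>0\}\leq C\varepsilon_{j}.
$$
So we can choose $u_{j}\to u_{0}$ outside these sets. The assumption $n\leq2k-2$ says that $k-1\geq m+1$, and \eqref{good} follows.
\end{proof}

\section{Necessary conditions on a great subsphere}

In this section $\mu=S_{p}(K,\cdot)$ is concentrated on $\Sp$, $k\geq2$, and $M$, $g$, $e$ are as in Lemma \ref{structure}.

\begin{proof}[Proof of Theorem \ref{T2}(iii)]
Put $u_{0}=-e/|e|$. Since $x\cdot e\geq0$ on $M$, we have $h_{M}(u_{0})=0$. Let $x\in\partial M$ have an outer normal $u\in B(u_{0},r)$. Then $0\leq x\cdot u=h_{M}(u)\leq Cr$, and
$$
g(x)\leq-|e|\,x\cdot u_{0}\leq|e|\,x\cdot(u-u_{0})\leq Cr.
$$
By \eqref{cyl}, $\mu(B(u_{0},r))\leq Cr^{m+1-p}$. If $n\geq2k-1$, then $m+1-p>k-1$. Letting $r\to0$, we see that $\mu\geq\varepsilon\Ha^{k-1}$ is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(iv)]
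Let $g$ attain its maximum $G>0$ at $v\in M$. Then $v\neq o$, since $g(o)\leq0$. If $x$ and $x+tv$ lie in $M$ and $t\geq0$, then homogeneity and concavity give
\begin{equation}\label{super}
g(x+tv)=(1+t)\,g\Big(\frac{x+tv}{1+t}\Big)\geq g(x)+tG.
\end{equation}
On a maximal chord $\{x+tv:0\leq t\leq l\}$ of $M$, put $\gamma(t)=g(x+tv)$. By \eqref{super}, $\gamma$ is increasing and $\gamma'\geq G\geq\gamma$ almost everywhere. Hence
$$
\gamma(l)^{m}\geq\frac{\gamma(l)^{m+1}}{G}\geq(m+1)\int_{0}^{l}\gamma^{m}dt,\qquad\gamma(l)^{m}-\gamma(0)^{m}\geq mG\int_{0}^{l}\gamma^{m-1}dt.
$$
Put $I_{\pm}=\int_{\Sp}(u\cdot v)_{\pm}\,dS_{K}(u)$ and $V=V(K)=\int_{M}g^{m}dx$. Integrating over all these chords and using \eqref{cyl}, we get
$$
I_{+}\geq(m+1)V,\qquad I_{+}-I_{-}\geq mG\int_{M}g^{m-1}dx.
$$
Let $\varrho$ be the radial function of $M$. By polar coordinates and the homogeneity of $g$,
$$
\int_{M}g^{i}\,dx=\frac{1}{k+i}\int_{\{\varrho>0\}}\varrho(u)^{k}g(\varrho(u)u)^{i}\,d\Ha^{k-1}(u)\qquad(i\geq0).
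$$
Comparing $i=m-1$ with $i=m$ gives $G\int_{M}g^{m-1}dx\geq nV/(n-1)$. Also $(u\cdot v)_{+}\leq h_{K}(u)$ on $\Sp$, so $I_{+}\leq nV$. Therefore
$$
I_{-}\leq I_{+}-\frac{m}{n-1}\,nV\leq\frac{k-1}{n-1}\,I_{+},\qquad
\int_{\Sp\cap\{u\cdot v<0\}}h_{K}\,dS_{K}\leq nV-I_{+}\leq\frac{k-1}{m+1}\,I_{+}.
$$
By H\"older's inequality,
$$
\int(u\cdot v)_{-}^{p}\,d\mu=\int_{\Sp}(u\cdot v)_{-}^{p}h_{K}^{1-p}\,dS_{K}\leq\frac{k-1}{(n-1)^{p}(m+1)^{1-p}}\,I_{+}.
$$
Finally, $I_{+}\leq\int_{\Sp}(u\cdot v)_{+}^{p}h_{K}^{1-p}dS_{K}=\int(u\cdot v)_{+}^{p}\,d\mu$.
\end{proof}

\section{The $L_{p}$ Minkowski problem for a prescribed support}

The bound just proved can exceed $1$ when $k$ is close to $n$. For Theorem \ref{T1} we use instead an inequality for the areas of facets, with equality for the facets of a simplex. For two parallel facets, related inequalities were studied by B\"or\"oczky and Heged\H{u}s \cite{BH}.

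We need the following case of Borell's theorem \cite{BO}. Let $\ell$ be a positive affine function on an open convex subset of $\R^{n}$, and let $\kappa$ be the measure with density $\ell^{-n-1}$ on that set. Then
\begin{equation}\label{borell}
\kappa((1-t)E_{0}+tE_{1})^{-1}\leq(1-t)\kappa(E_{0})^{-1}+t\kappa(E_{1})^{-1}
\end{equation}
for convex subsets $E_{0},E_{1}$ of positive measure and $0<t<1$. The same convexity underlies the theorem of Campi and Gronchi on polars of shadow systems; see \cite{CG,CFPP}.

\begin{lemma}\label{facets}
Let $K$ be a convex body in $\R^{n}$, and let $v_{0},\dots,v_{r}$, $r\geq1$, be non-zero vectors with distinct directions $u_{i}=v_{i}/|v_{i}|$. Put
$$
X_{i}(x)=h_{K}(v_{i})-x\cdot v_{i},\qquad a_{i}=\frac{S_{K}(\{u_{i}\})}{|v_{i}|V(K)}.
$$
If all $a_{i}$ are positive and $\sum_{i}X_{i}\geq s>0$ on $K$, then
$$
\sum_{i=0}^{r}\frac{1}{a_{i}}\geq\frac{r+1}{r}\,s.
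$$
\end{lemma}
\begin{proof}
The statement is invariant under translations, so assume that $o\in\Int K$. Let $\mathbb{P}$ be the uniform probability measure on $K$, and put $\theta_{i}=\exp\int\log X_{i}\,d\mathbb{P}>0$. Let $F_{j}$ be the facet of $K$ with normal $u_{j}$. We claim that, for $i\neq j$,
\begin{equation}\label{pair}
R_{ij}:=\frac{1}{|v_{j}|V(K)}\int_{F_{j}}X_{i}\,d\Ha^{n-1}\leq\frac{\theta_{i}}{\theta_{j}}.
\end{equation}

For $\sigma\geq0$, let $G(\sigma)=\mathbb{P}(X_{j}\geq\sigma X_{i})>0$. The projective map $y=x/X_{i}(x)$ takes $\Int K$ onto a convex set, and its inverse is $x=h_{K}(v_{i})y/(1+y\cdot v_{i})$. It carries $\mathbb{P}$ to a measure with density proportional to $(1+y\cdot v_{i})^{-n-1}$, and it turns $X_{j}/X_{i}$ into an affine function of $y$. By \eqref{borell}, $1/G$ is convex. Also $G(0)=1$.

Let $z$ be in the relative interior of $F_{j}$. As $\sigma\to0$, the set of $t>0$ for which $z-tu_{j}$ lies in $K\cap\{X_{j}<\sigma X_{i}\}$ has length $\sigma X_{i}(z)/|v_{j}|+o(\sigma)$. By Fatou's lemma, $\liminf_{\sigma\to0}(1-G(\sigma))/\sigma\geq R_{ij}$. Convexity now gives $1/G(\sigma)\geq1+R_{ij}\sigma$ for all $\sigma\geq0$. Equivalently,
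$$
\mathbb{P}\big(\log(R_{ij}X_{j}/X_{i})\geq t\big)\leq\frac{1}{1+\exp t}\qquad(t\in\R).
$$
The right side is the tail of the logistic distribution, whose mean is $0$. So $\int\log(R_{ij}X_{j}/X_{i})\,d\mathbb{P}\leq0$, which is \eqref{pair}.

Put $\Theta=\sum_{i}\theta_{i}$. Since $X_{j}=0$ on $F_{j}$, summing \eqref{pair} over $i\neq j$ gives $sa_{j}\leq(\Theta-\theta_{j})/\theta_{j}$. By the convexity of $t/(1-t)$ on $(0,1)$,
$$
\sum_{j=0}^{r}\frac{1}{sa_{j}}\geq\sum_{j=0}^{r}\frac{\theta_{j}}{\Theta-\theta_{j}}\geq\frac{r+1}{r}.
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Sufficiency is \eqref{known}. For necessity, suppose that $\pos\Omega=L$ with $\dim L=k<n$.

We first construct subspaces $\{o\}=L_{0}\subset L_{1}\subset\dots\subset L_{J}=L$. If $L_{j-1}\neq L$, then, since $\pos\Omega=L$, some non-empty finite subset of $\Omega\setminus L_{j-1}$ has a combination with positive coefficients that lies in $L_{j-1}$. Choose a smallest such subset $\{u_{j0},\dots,u_{jr_{j}}\}$, and positive multiples $v_{ji}$ of the $u_{ji}$ such that
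$$
z_{j}=\sum_{i=0}^{r_{j}}v_{ji}\in L_{j-1}.
$$
Let $L_{j}$ be the span of $L_{j-1}$ and these vectors. By minimality and Carath\'eodory's theorem, $\dim L_{j}-\dim L_{j-1}=r_{j}\geq1$. Thus $\sum_{j}r_{j}=k$. By induction, $L_{j}=\pos\{v_{li}:l\leq j\}$.

Fix a measure $\nu$ with support $\Omega$. For $0<\varepsilon<1$, the measure
$$
\mu=\sum_{j=1}^{J}\varepsilon^{j}\sum_{i=0}^{r_{j}}|v_{ji}|^{p}\delta_{u_{ji}}+\varepsilon^{J+1}\nu
$$
has support $\Omega$. We show that it is not solvable for small $\varepsilon$. The constants below do not depend on $\varepsilon$ or $K$.

Suppose that $\mu=S_{p}(K,\cdot)$, and put
$$
V=V(K),\qquad h_{ji}=h_{K}(v_{ji})>0,\qquad s_{j}=\sum_{i}h_{ji},\qquad\gamma_{j}=\frac{\varepsilon^{j}}{V}\sum_{i}h_{ji}^{p}.
$$
By \eqref{basic},
\begin{equation}\label{total}
n=\sum_{j}\gamma_{j}+\frac{\varepsilon^{J+1}}{V}\int h_{K}^{p}\,d\nu.
\end{equation}
In particular, $h_{ji}^{p}\leq nV\varepsilon^{-j}$. Since $h_{K}$ is sublinear,
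\begin{equation}\label{hbound}
h_{K}(z)\leq C|z|(V\varepsilon^{-j})^{1/p}\qquad\text{for }z\in L_{j}.
\end{equation}
Hence the last term of \eqref{total} is at most $C\varepsilon$.

Consider an index $j$ with $\gamma_{j}>r_{j}$. Then $s_{j}^{p}\geq\gamma_{j}V\varepsilon^{-j}/(r_{j}+1)\geq V\varepsilon^{-j}/2$. As $z_{j}\in L_{j-1}$, \eqref{hbound} gives $h_{K}(z_{j})\leq C\varepsilon^{1/p}s_{j}$. Therefore
$$
\sum_{i}(h_{ji}-x\cdot v_{ji})=s_{j}-x\cdot z_{j}\geq(1-C\varepsilon^{1/p})s_{j}\qquad\text{for }x\in K.
$$
From $\mu(\{u_{ji}\})\geq\varepsilon^{j}|v_{ji}|^{p}$ we get $S_{K}(\{u_{ji}\})\geq\varepsilon^{j}|v_{ji}|h_{ji}^{p-1}$. So Lemma \ref{facets} yields
$$
\frac{V}{\varepsilon^{j}}\sum_{i}h_{ji}^{1-p}\geq\frac{r_{j}+1}{r_{j}}(1-C\varepsilon^{1/p})s_{j}.
$$
By Chebyshev's sum inequality, $\sum_{i}h_{ji}^{p}\sum_{i}h_{ji}^{1-p}\leq(r_{j}+1)s_{j}$. Together, these give
$$
\gamma_{j}\leq\frac{r_{j}}{1-C\varepsilon^{1/p}}.
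$$
This also holds when $\gamma_{j}\leq r_{j}$. Now \eqref{total} gives $n\leq k/(1-C\varepsilon^{1/p})+C\varepsilon$, which is false for small $\varepsilon$.
\end{proof}

With $J=1$ and without the term $\nu$, the same computation gives an explicit example. Equal masses at the vertices of a regular $k$-simplex inscribed in $\Sp$ form a measure that is not solvable for any $n>k$ and $0<p<1$.

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
If $S_{p}(K,\cdot)$ is concentrated on $\{u,-u\}$, then Lemma \ref{structure} shows that $h_{K}$ vanishes at one of these two points. So the support is never an antipodal pair.

For the converse, by \eqref{known}, we may assume that $\pos\Omega=L$ with $2\leq k\leq n-1$. Let $\mu_{0}$ be the sum of the unit masses at $k$ linearly independent points of $\Omega$, and let $u_{0}$ be given by Lemma \ref{stable}. Let $\{w_{l}\}_{l\geq1}$ be a dense sequence in $\Omega$, and choose points $u_{j}\to u_{0}$ different from all the $w_{l}$. The measures
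$$
\mu_{j}=\mu_{0}+\frac{1}{j}\sum_{l\geq1}2^{-l}|w_{l}-u_{j}|^{m+1}\delta_{w_{l}}
$$
have support $\Omega$, converge to $\mu_{0}$, and satisfy \eqref{growth}. By Lemma \ref{stable}, they are solvable for large $j$.
\end{proof}

\section{The $L_{p}$ Minkowski problem for three atoms}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $L$ is the plane spanned by the $u_{i}$, and $m=n-2$. For $h_{1},h_{2},h_{3}>0$, consider the triangle
$$
\Delta=\{x\in L:x\cdot\lambda_{i}u_{i}\leq h_{i},\ i=1,2,3\}.
$$
Let $E_{i}$ be its side with normal $u_{i}$, and let $z_{i}$ be the opposite vertex. The lengths of the $E_{i}$ are proportional to the $\lambda_{i}$, and $\sum h_{i}z_{i}=o$. So, for $s,t>0$, a linear function $\ell$ with $\ell(z_{1})=-1$, $\ell(z_{2})=t$ and $\ell(z_{3})=s$ exists exactly when
\begin{equation}\label{lin}
h_{1}=h_{2}t+h_{3}s.
\end{equation}
For this function, integration along the sides gives
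\begin{equation}\label{sides}
\int_{E_{i}}\ell_{+}^{m}\,d\Ha^{1}=c\lambda_{i}A_{i},\qquad A_{1}=\sum_{l=0}^{m}s^{l}t^{m-l},\quad A_{2}=\frac{s^{m+1}}{1+s},\quad A_{3}=\frac{t^{m+1}}{1+t},
\end{equation}
with $c>0$ independent of $i$. In this notation, \eqref{three} reads
\begin{equation}\label{three2}
\beta_{1}A_{1}^{-q}\geq\beta_{2}A_{2}^{-q}t+\beta_{3}A_{3}^{-q}s.
\end{equation}

\emph{Sufficiency.} If $(s,t)$ is replaced by $(Rs,Rt)$ and $R\to\infty$, the right side of \eqref{three} tends to infinity. So we may assume that equality holds in \eqref{three2}. Put $h_{i}=\beta_{i}A_{i}^{-q}$, so that \eqref{lin} holds. Write $\ell(x)=x\cdot e$, and let $M=\Delta\cap\{\ell\geq0\}$. By \eqref{sides}, the measure $h_{M}^{1-p}S_{e}(M,\cdot)$ is concentrated on the $u_{i}$, with masses
$$
(h_{i}/\lambda_{i})^{1-p}c\lambda_{i}A_{i}=c\alpha_{i}.
$$
Lemma \ref{wedge} gives the required polytope.

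\emph{Necessity.} Let $K$ be a solution, and form $\Delta$ with $h_{i}=h_{K}(\lambda_{i}u_{i})>0$. By Lemma \ref{structure}, $M=\Delta\cap T$, where $T=\pos M$ lies in a half-plane, and $g$ extends to a concave function on $T$ that is homogeneous of degree $1$. The set $T\cap\partial\Delta$ is an arc, and by \eqref{cyl} it meets each side in positive length. It omits a vertex, which we label $z_{1}$. Hence it contains $E_{1}$ in its relative interior, and $g(z_{2}),g(z_{3})>0$.

The linear function that agrees with $g$ at $z_{2}$ and $z_{3}$ is negative at $z_{1}$. Write it as $d\ell$, where $d>0$ and $\ell$ is as above for some $s,t>0$. By concavity, $g\geq d\ell$ on $E_{1}$. Each $x\in E_{2}\cap T$ satisfies $x+bz_{2}=az_{3}$ with $b\geq0$, and $a\geq0$ because $-z_{3}\notin T$. Hence $g(x)+bg(z_{2})\leq ag(z_{3})$, that is, $g(x)\leq d\ell(x)$. The same holds on $E_{3}\cap T$.

Since $\beta_{i}=h_{i}(S_{K}(\{u_{i}\})/\lambda_{i})^{q}$, it follows from \eqref{cyl} and \eqref{sides} that, with $c'=(cd^{m})^{q}$,
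$$
\beta_{1}\geq c'h_{1}A_{1}^{q},\qquad\beta_{2}\leq c'h_{2}A_{2}^{q},\qquad\beta_{3}\leq c'h_{3}A_{3}^{q}.
$$
Together with \eqref{lin}, this gives \eqref{three2}.

\emph{The symmetric case.} Let all $\lambda_{i}=1$ and $\beta_{2}=\beta_{3}=1$. The right side of \eqref{three} is then a symmetric function of $(\log s,\log t)$. It is log-convex, because sums, products and positive powers preserve log-convexity. So its infimum can be computed on the diagonal $s=t$, where it equals $2(n-1)^{q}s^{1-q}(1+s)^{q}$. The minimum is attained at $s=q-1$ and equals $\tau_{*}^{q}$. Thus, with the atom of mass $\tau$ in the first place, \eqref{three} can be satisfied if and only if $\tau\geq\tau_{*}$. With another atom in the first place, \eqref{three} would force $1\geq\tau_{*}$, which is false.
\end{proof}

We finish by comparing Theorem \ref{T3} with Theorem \ref{T2}(iv). Let $u_{1}+u_{2}+u_{3}=o$ and $\mu=\tau_{*}\delta_{u_{1}}+\delta_{u_{2}}+\delta_{u_{3}}$. Scale a non-zero $v\in L$ so that $\sum(u_{i}\cdot v)_{+}=\sum(u_{i}\cdot v)_{-}=1$. Then
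$$
\int(u\cdot v)_{-}^{p}\,d\mu\geq1,\qquad\int(u\cdot v)_{+}^{p}\,d\mu\leq\tau_{*}+1.
$$
By the weighted arithmetic-geometric mean inequality, $\tau_{*}\leq3(n-1)$. So $\mu$ is solvable and $\rho_{p}(\mu)\geq1/(3n-2)$, while the bound in Theorem \ref{T2}(iv) for $k=2$ is $1/(n-1)$.

\end{document}
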